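\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\vphi}{\varphi}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Caloric Functions on Affine Buildings]
{A Short Proof of the Mass Function Asymptotics for Caloric Functions on Affine Buildings}
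\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine building, random walk, caloric function, mass function}
\subjclass[2020]{35K08, 35B40, 51E24, 43A90, 60G50}

\begin{document}

\begin{abstract}
Papageorgiou and Trojan determined the size of the $\ell^p$ norms of the heat kernel of an isotropic finite range random walk on an affine building. They also showed that, for large times, a caloric function is close to the heat kernel multiplied by a mass function. We give a short proof of both theorems which avoids the uniform asymptotic formulas for the heat kernel. For $p<2$ it rests on Duhamel's formula on the coweight lattice, for $p=2$ on an exact identity, and for $p>2$ on the Plancherel formula. The proof includes exotic buildings and applies to every initial datum in $\ell^1$, with no weight and no radial symmetry.
\end{abstract}

\maketitle

\section*{Introduction}

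Let $k_t$ be the heat kernel of $\RR^d$, and let $f \in L^1(\RR^d)$. It is classical that for every $p \in [1,\infty]$,
\[
	\Big\| f * k_t - \Big(\int_{\RR^d} f\Big) k_t \Big\|_{L^p} = o\big(\|k_t\|_{L^p}\big), \qquad t \to \infty.
\]
The proof has two steps. One checks that a fixed translation changes $k_t$ by $o(\|k_t\|_{L^p})$, and then one integrates against $f$. In negative curvature the first step breaks down. V\'azquez \cite{Vaz} found that on real hyperbolic spaces the $L^1$ statement holds for radial data but fails in general. Symmetric spaces of non-compact type were treated by Anker, Papageorgiou and Zhang \cite{APZ}, and by Naik, Ray and Sarkar \cite{NRS}. Papageorgiou \cite{P1} then recovered the convergence for non-radial data by replacing the constant $\int f$ with a \emph{mass function} depending on $p$.

The corresponding theory for random walks on affine buildings is due to Papageorgiou and Trojan \cite{PT}; see \cite{P2} for continuous time on trees. Their proof starts from Trojan's uniform asymptotic formulas for the heat kernel \cite{Tr}. It locates the region carrying the $\ell^p$ norm, finds the ratio of two heat kernels there, and estimates what remains outside. In this paper we show that their two main theorems can be proved directly, much as in $\RR^d$.

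We need some notation, which is explained in Section \ref{sec:1}. Let $\scrX$ be a thick, locally finite, regular affine building of irreducible type, with root system $\Phi$ of rank $r$. Let $\Phi^{++}$ be the set of indivisible positive roots, and $\eta$ their weighted half-sum \eqref{eq:eta}. We fix a vertex $o$ in the set $V_g$ of good vertices. A random walk on $V_g$ is \emph{admissible} if it is isotropic, irreducible, aperiodic and of finite range. We write $A$ for its transition operator, $k_n$ for the kernel of $A^n$, and $\hat{A}$ for the Gelfand transform of $A$. Then $\varrho = \hat{A}(0)$ is the spectral radius, and we put $\kappa = \varrho^{-1}\hat{A}$. Finally, let
\[
	s_p = \begin{cases} \big(\tfrac2p - 1\big)\eta & \text{if } p \in [1,2), \\ 0 & \text{if } p \in [2,\infty]. \end{cases}
\]
The first theorem of \cite{PT} is the counterpart of estimates of Anker and Ji \cite{AJ} on symmetric spaces.

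\begin{maintheorem}
\label{thm:A}
For every admissible random walk on $\scrX$ and all $n \geq 1$,
\[
	\|k_n(o,\cdot)\|_{\ell^p} \approx
	\begin{cases}
		n^{-\frac{r}{2p'}} \varrho^n \kappa(s_p)^n & \text{if } p \in [1,2), \\
		n^{-\frac r4 - \frac{|\Phi^{++}|}{2}} \varrho^n & \text{if } p = 2, \\
		n^{-\frac r2 - |\Phi^{++}|} \varrho^n & \text{if } p \in (2,\infty].
	\end{cases}
\]
\end{maintheorem}

The second concerns the caloric function with initial datum $f$, namely
\[
	u(n,x) = \sum_{y \in V_g} f(y) k_n(y,x).
\]
Let $\sigma$ be the vectorial distance, $h$ the Busemann function, and $P_\lambda$ the Macdonald spherical function. Let $\nu$ be the harmonic measure on the boundary $\Omega$ as seen from $o$, and $\Omega(o,x) \subseteq \Omega$ the shadow of $x$. The mass function of \cite{PT} is $M_p(f)(x) = \sum_{y \in V_g} f(y) m_p(y,x)$, where
\[
	m_p(y,x) =
	\begin{cases}
		\dfrac{1}{\nu(\Omega(o,x))} \displaystyle\int_{\Omega(o,x)} e^{\frac2p \sprod{\eta}{h(o,y;\omega)}} \, \nu(\dd\omega) & \text{if } p \in [1,2), \\[3ex]
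		P_{\sigma(y,x)}(0) \big/ P_{\sigma(o,x)}(0) & \text{if } p \in [2,\infty].
	\end{cases}
\]

\begin{maintheorem}
\label{thm:B}
Consider an admissible random walk on $\scrX$. Let $p \in [1,\infty]$ and $f \in \ell^1(V_g)$. Then the series defining $M_p(f)$ converges absolutely at every vertex, and
\[
	\lim_{n \to \infty} \frac{\| u(n,\cdot) - M_p(f)\, k_n(o,\cdot) \|_{\ell^p}}{\|k_n(o,\cdot)\|_{\ell^p}} = 0.
\]
If $f$ has finite support, the quotient is $\calO(n^{-1/2})$ for $p \leq 2$, and $\calO(n^{-1})$ for $p > 2$. If $f$ is radial, then $M_p(f)$ is the constant $\sum_{y} f(y) P_{\sigma(o,y)}(s_p)$.
\end{maintheorem}

In \cite{PT} the datum $f \in \ell^1(V_g)$ is assumed either to be radial or to be summable against an exponentially growing weight. Theorem \ref{thm:B} contains both cases, and its rates are slightly better than those stated there. On real hyperbolic spaces and for $p=1$, the weight was dispensed with by Ca\~nizo, G\'arriz and Mar\'in \cite{CGM}. The paper \cite{PT} has further results, notably the description of the critical regions. We neither use nor reprove them.

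Our proof comes from three observations. For $p<2$, the radial profile of $k_n$, multiplied by a suitable exponential, solves a heat equation on the coweight lattice. The source term of this equation lives near the walls and decays exponentially in time, so by Duhamel's formula the profile is almost translation invariant. For $p=2$, the error produced by a point source can be computed exactly in terms of the walk $AA^*$. As a result, one estimate from the Plancherel formula settles all $p \geq 2$. Lastly, Jensen's inequality bounds the error uniformly in the position of the source, and dominated convergence gives the theorem for all data at once.

Apart from textbook analysis, we quote only the basic spherical harmonic analysis of Macdonald \cite{Mac} and Parkinson \cite{Park1, Park2}. Several ideas are borrowed. The comparison with a lattice walk is the Abel transform, used for heat kernels on trees by Cowling, Meda and Setti \cite{CMS}, and in probabilistic form on buildings by Parkinson and Woess \cite{PW}. Inequality \eqref{eq:dom} is a variant of the global upper bound in \cite{Tr}. Proposition \ref{prop:local} is Parkinson's local limit theorem \cite{Park3} with an error term, and it is proved by the same method of Laplace. Identity \eqref{eq:identity} is modeled on the familiar ground state transform.

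Section \ref{sec:1} collects the background. Theorem \ref{thm:A} is proved in Section \ref{sec:2}. In Section \ref{sec:3} we compare heat kernels issued from two vertices, and in Section \ref{sec:4} we deduce Theorem \ref{thm:B}. Appendix \ref{sec:app} contains the proof of a classical lemma on lattice walks.

\subsection*{Notation}
We write $X \lesssim Y$ if $X \leq CY$, and $X \approx Y$ if also $Y \lesssim X$. The positive constants $C$ and $c$ may depend on the building, the walk and $p$, but never on $n$. The exponent conjugate to $p$ is $p'$. Norms on $V_g$ are denoted by $\|\cdot\|_{\ell^p}$, and norms on the coweight lattice $P$ by $\|\cdot\|_p$. For a function $g$ on $P$ and $v \in P$, we set $\nabla_v g = g - g(\cdot - v)$.

\section{Affine buildings}
\label{sec:1}

\subsection{Good vertices and the boundary}
The facts in this subsection are taken from \cite[Sections 1 and 3]{Park2}. None of them requires a group action.

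Let $q_0, \ldots, q_r \geq 2$ be the parameters of $\scrX$. The root system $\Phi$ spans a Euclidean space $\fa$, whose inner product we extend bilinearly to $\fa_\CC$. Either $\Phi$ is reduced, or it has type $\mathrm{BC}_r$ and $q_0 \neq q_r$. Let $\alpha_1, \ldots, \alpha_r$ be the simple roots and $\lambda_1, \ldots, \lambda_r$ the dual basis. The latter generates the coweight lattice $P$ and the cone $P^+$ of dominant coweights. Let $W$ be the finite Weyl group, $w_0$ its longest element, and $r_\alpha$ the reflection in a root $\alpha$. For $\lambda \in P^+$, the saturated set $\Pi_\lambda \subset P$ with highest coweight $\lambda$ is a finite subset of the convex hull of $W\lambda$.

For $\alpha \in \Phi^{++} \cap W\alpha_j$, put $(\tau_\alpha, \tau_{2\alpha}) = (q_j, 1)$ if $2\alpha \notin \Phi$, and $(\tau_\alpha, \tau_{2\alpha}) = (q_j/q_0, q_0)$ otherwise. Thus $\tau_\alpha \neq 1$ and $\tau_\alpha \tau_{2\alpha}^2 > 1$. We set
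\begin{equation}
	\label{eq:eta}
	\eta = \frac12 \sum_{\alpha \in \Phi^{++}} \log\big(\tau_\alpha \tau_{2\alpha}^2\big) \, \alpha.
\end{equation}
Since $r_{\alpha_j}$ permutes $\Phi^{++} \setminus \{\alpha_j\}$, we have $\sprod{\eta}{\alpha_j} > 0$ for all $j$. In particular, $\sprod{w\eta}{\lambda} \leq \sprod{\eta}{\lambda} \approx |\lambda|$ for $\lambda \in P^+$ and $w \in W$.

The vectorial distance $\sigma: V_g \times V_g \to P^+$ satisfies $\sigma(y,x) = -w_0\sigma(x,y)$. The cardinality $N_\lambda$ of the sphere $V_\lambda(x) = \{y \in V_g : \sigma(x,y) = \lambda\}$ does not depend on $x$, and
\begin{equation}
	\label{eq:N}
	N_\lambda = N_{-w_0\lambda} \approx e^{2\sprod{\eta}{\lambda}}.
\end{equation}
We identify a function $g$ on $P^+$ with the kernel $g(x,y) = g(\sigma(x,y))$. We write $\|g\|_{\ell^p}$ for $\|g(x,\cdot)\|_{\ell^p}$, which is the same for all $x$.

The boundary $\Omega$ consists of the equivalence classes of sectors. Each $\omega \in \Omega$ is represented by a unique sector $[x,\omega]$ based at $x$, and this sector meets every $V_\lambda(x)$ in exactly one vertex. Hence the shadows $\Omega(x,y) = \{\omega : y \in [x,\omega]\}$, $y \in V_\lambda(x)$, form a partition of $\Omega$. The harmonic measure $\nu_x$ gives each of them mass $N_\lambda^{-1}$, and $\nu = \nu_o$.

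The Busemann function is $h(x,y;\omega) = \sigma(x,y') - \sigma(y,y')$, where $y'$ is any good vertex of $[x,\omega] \cap [y,\omega]$. It takes values in $\Pi_{\sigma(x,y)}$, and it equals $\sigma(x,y)$ when $y \in [x,\omega]$. By \cite[Proposition 3.5 and Theorem 3.17]{Park2},
\begin{equation}
	\label{eq:cocycle}
	h(x,y;\omega) = h(o,y;\omega) - h(o,x;\omega), \qquad \frac{\dd\nu_y}{\dd\nu}(\omega) = e^{2\sprod{\eta}{h(o,y;\omega)}}.
\end{equation}
By \cite[Theorem 3.6]{Park2}, if $\sigma(o,x) - \Pi_{\sigma(o,y)} \subset P^+$, then
\begin{equation}
	\label{eq:deep}
	\sigma(y,x) = \sigma(o,x) - h(o,y;\omega) \qquad \text{for all } \omega \in \Omega(o,x).
\end{equation}

\subsection{Spherical functions}
The Macdonald spherical function $P_\lambda$, $\lambda \in P^+$, is the $W$-invariant exponential polynomial on $\fa_\CC$ given by
\begin{equation}
	\label{eq:mac}
	P_\lambda(z) = C_0 \, e^{-\sprod{\eta}{\lambda}} \sum_{w \in W} \bfc(wz) e^{\sprod{wz}{\lambda}},
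\end{equation}
where the constant $C_0 > 0$ makes $P_0 = 1$, and
\begin{equation}
	\label{eq:c}
	\bfc(z) = \prod_{\alpha \in \Phi^{++}}
	\frac{\big(1 - \tau_{2\alpha}^{-1}\tau_\alpha^{-1/2} e^{-\sprod{z}{\alpha^\vee}/2}\big)\big(1 + \tau_\alpha^{-1/2} e^{-\sprod{z}{\alpha^\vee}/2}\big)}{1 - e^{-\sprod{z}{\alpha^\vee}}}.
\end{equation}
The numerators in \eqref{eq:c} have no zeros on $i\fa$. By \cite[Lemma 3.19, Corollary 3.23 and Theorem 6.2]{Park2}, for all $x \in V_g$, $y' \in V_\lambda(x)$ and $\omega' \in \Omega$,
\begin{equation}
	\label{eq:int}
	P_\lambda(z) = \int_\Omega e^{\sprod{\eta+z}{h(x,y';\omega)}} \, \nu_x(\dd\omega)
	= \frac{1}{N_\lambda} \sum_{y \in V_\lambda(x)} e^{\sprod{\eta+z}{h(x,y;\omega')}}.
\end{equation}
Let $A_\lambda$ be the operator of averaging over the spheres $V_\lambda(x)$. These operators span a commutative algebra \cite{Park1}. For each $z$, the assignment $A_\lambda \mapsto P_\lambda(z)$ defines a character of this algebra, and it agrees with the character at $0$ only if $z \in i\fa$, see \cite[Proposition 2.1]{Park2}.

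We put $\vphi(\lambda) = P_\lambda(0) > 0$, and $U = \{\theta \in \fa : |\sprod{\theta}{\lambda_j}| \leq \pi \text{ for } 1 \leq j \leq r\}$. We use the Plancherel theorem in the following form, see \cite[Theorems 5.2, 5.7, 6.5 and Corollaries 5.5, 5.8]{Park2}.

\begin{theorem}[Macdonald, Parkinson]
\label{thm:pl}
There are a compact set $Z \subset \fa_\CC \setminus i\fa$ and a finite positive measure $\varpi$ on $iU \cup Z$ such that
\[
	\int P_\lambda \overline{P_\mu} \, \dd\varpi = N_\lambda^{-1} \delta_{\lambda,\mu}, \qquad \lambda, \mu \in P^+.
\]
On $iU$ the measure $\varpi$ is a positive multiple of $|\bfc(i\theta)|^{-2} \, \dd\theta$. For $z \in iU \cup Z$ we have $|P_\lambda(z)| \leq \|A_\lambda\|_{\ell^2 \to \ell^2} = \vphi(\lambda)$.
\end{theorem}

The set $Z$ is empty unless $\Phi = \mathrm{BC}_r$ and $q_r < q_0$. We also need four elementary consequences of \eqref{eq:mac} and \eqref{eq:int}.

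\begin{lemma}
\label{lem:sph}
Let $\lambda \in P^+$ and $x, y, y' \in V_g$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\theta \in \fa$, $|P_\lambda(i\theta) - \vphi(\lambda)| \leq \frac12 |\theta|^2 |\lambda|^2 \vphi(\lambda)$.
\item For $t > 0$, $\vphi(\lambda) \leq P_\lambda(t\eta) \leq C_t e^{(t-1)\sprod{\eta}{\lambda}}$. In particular, $\|(1+|\cdot|^2)\vphi\|_{\ell^p} < \infty$ for $p > 2$.
\item $\vphi(y,x) = \int_\Omega e^{\sprod{\eta}{h(o,y;\omega)}} e^{\sprod{\eta}{h(o,x;\omega)}} \, \nu(\dd\omega) = \vphi(x,y)$.
\item If $g$ is a finitely supported function on $P^+$, then
\[
	\sum_{x \in V_g} g(y,x) \vphi(y',x) = \vphi(y',y) \sum_{x \in V_g} g(y,x) \vphi(y,x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:int}, $P_\lambda(z)/\vphi(\lambda)$ is the mean value of $e^{\sprod{z}{\mu}}$ under a probability measure on $\Pi_\lambda$. This measure is $W$-invariant, hence centered. Taylor's formula now gives (i), and Jensen's inequality gives the first bound in (ii). The second bound follows from \eqref{eq:mac}, since no denominator in \eqref{eq:c} vanishes at $tw\eta$. The last claim in (ii) follows from \eqref{eq:N} on choosing $t$ with $p(1-t) > 2$. Part (iii) is obtained by inserting \eqref{eq:cocycle} in \eqref{eq:int}. For (iv) we may take $g$ to be the indicator of $\{\lambda\}$. By \eqref{eq:cocycle} and \eqref{eq:int},
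\[
	\sum_{x \in V_\lambda(y)} \vphi(y',x)
	= \int_\Omega e^{\sprod{\eta}{h(y',y;\omega)}} \sum_{x \in V_\lambda(y)} e^{\sprod{\eta}{h(y,x;\omega)}} \, \nu_{y'}(\dd\omega)
	= \vphi(y',y) N_\lambda \vphi(\lambda). \qedhere
\]
\end{proof}

\subsection{Random walks}
The transition operator of an admissible walk is a finite convex combination $A = \sum c_\lambda A_\lambda$, and $\hat{A} = \sum c_\lambda P_\lambda$. The kernel $k_n(x,y)$ of $A^n$ depends only on $\sigma(x,y)$. Since the walk is irreducible and aperiodic, for each $\lambda \in P^+$ we have $k_n(\lambda) > 0$ for all large $n$. By multiplicativity and \eqref{eq:int}, for every $\omega \in \Omega$,
\begin{equation}
	\label{eq:hat}
	\hat{A}(z)^n = \sum_{\lambda \in P^+} N_\lambda k_n(\lambda) P_\lambda(z) = \sum_{y \in V_g} k_n(o,y) e^{\sprod{\eta+z}{h(o,y;\omega)}}.
\end{equation}
Given $s \in \fa$, we define a function on $P$ by
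\begin{equation}
	\label{eq:b}
	b_n(\mu) = \hat{A}(s)^{-n} e^{\sprod{\eta+s}{\mu}} \sum_{y \,:\, h(o,y;\omega) = \mu} k_n(o,y).
\end{equation}
Then \eqref{eq:hat} reads
\begin{equation}
	\label{eq:bhat}
	\sum_{\mu \in P} b_n(\mu) e^{\sprod{z}{\mu}} = \bigg(\frac{\hat{A}(s+z)}{\hat{A}(s)}\bigg)^n.
\end{equation}
Hence $b_n$ does not depend on $\omega$, and it is the $n$-th convolution power of the finitely supported probability measure $b = b_1$. If $\lambda \in P^+$, the sum in \eqref{eq:b} with $\mu = \lambda$ includes the vertex of $V_\lambda(o) \cap [o,\omega]$. Thus
\begin{equation}
	\label{eq:dom}
	\hat{A}(s)^{-n} e^{\sprod{\eta+s}{\lambda}} k_n(\lambda) \leq b_n(\lambda), \qquad \lambda \in P^+.
\end{equation}
The support of $b_n$ is the set of exponents occurring in $\hat{A}^n$, so it is $W$-invariant. Therefore, by \eqref{eq:dom}, for each $v \in P$ we have $b_n(v) > 0$ for all large $n$. This is the hypothesis of the following classical lemma, which is proved in Appendix \ref{sec:app}.

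\begin{lemma}
\label{lem:lat}
Let $b$ be a finitely supported probability measure on $P$, with convolution powers $b_n$. Suppose that for each $v \in P$, $b_n(v) > 0$ for all large $n$. Then
\[
	\Big|\sum_{\mu \in P} b(\mu) e^{i\sprod{\theta}{\mu}}\Big| \leq e^{-c|\theta|^2}, \qquad \theta \in U.
\]
Moreover, for $p \in [1,\infty]$, $v \in P$ and $n \geq 0$,
\[
	\|b_n\|_p \leq C (n+1)^{-\frac{r}{2p'}}, \qquad \|\nabla_v b_n\|_p \leq C_v (n+1)^{-\frac{r}{2p'} - \frac12}.
\]
\end{lemma}

\section{Norms of heat kernels}
\label{sec:2}

In this section we prove Theorem \ref{thm:A}. Both sides of the estimate are positive and finite, so it suffices to consider large $n$.

\subsection{The case $p \in [1,2)$}
\label{sec:2.1}
Let $s = s_p$ and $\Lambda = \hat{A}(s) = \varrho\kappa(s_p)$, and let $b_n$ be given by \eqref{eq:b} with this $s$. We define a function on $P$ by
\[
	G_n(\lambda) = \begin{cases} \Lambda^{-n} e^{\sprod{\eta+s}{\lambda}} k_n(\lambda) & \text{if } \lambda \in P^+, \\ 0 & \text{otherwise.} \end{cases}
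\]
Since $p(\eta+s) = 2\eta$, it follows from \eqref{eq:dom} and \eqref{eq:N} that
\begin{equation}
	\label{eq:G}
	0 \leq G_n \leq b_n, \qquad N_\lambda k_n(\lambda)^p \approx \Lambda^{np} G_n(\lambda)^p \quad \text{for } \lambda \in P^+.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A} for $p < 2$]
By \eqref{eq:G} we must show that $\|G_n\|_p \approx n^{-r/(2p')}$. The upper bound is contained in Lemma \ref{lem:lat}. For the lower bound, \eqref{eq:hat}, \eqref{eq:N} and Lemma \ref{lem:sph}(ii) give
\[
	\Lambda^n = \sum_{\lambda \in P^+} N_\lambda k_n(\lambda) P_\lambda(s) \lesssim \sum_{\lambda \in P^+} e^{\sprod{\eta+s}{\lambda}} k_n(\lambda) = \Lambda^n \|G_n\|_1.
\]
Thus $\|G_n\|_1 \geq c$ for some $c > 0$. By Chebyshev's inequality there is a ball of radius $\calO(\sqrt{n})$ outside which $b_n$, and so also $G_n$, has mass at most $c/2$. H\"older's inequality on this ball yields $c/2 \lesssim n^{r/(2p')} \|G_n\|_p$.
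\end{proof}

\subsection{The case $p \in [2,\infty]$}
\label{sec:2.2}
Let $\gamma_n = n^{-\frac r2 - |\Phi^{++}|} \varrho^n$.

\begin{proposition}
\label{prop:local}
For every admissible walk, $k_n(0)/\gamma_n$ tends to a positive finite limit. Moreover, uniformly in $\lambda \in P^+$ and $n \geq 1$,
\begin{align}
	\label{eq:up}
	k_n(\lambda) &\lesssim \gamma_n \vphi(\lambda), \\
	\label{eq:diff}
	|k_n(\lambda) - k_n(0)\vphi(\lambda)| &\lesssim n^{-1} \gamma_n (1+|\lambda|^2) \vphi(\lambda).
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:hat} and Theorem \ref{thm:pl},
\begin{equation}
	\label{eq:inv}
	k_n(\lambda) = \varrho^n \int \kappa^n \overline{P_\lambda} \, \dd\varpi.
\end{equation}
Given $z \in Z$, choose $\mu$ with $P_\mu(z) \neq \vphi(\mu)$, and then $l$ with $k_l(0) > 0$ and $k_l(\mu) > 0$. Recall that $P_0 = 1$ and that $|P_\lambda(z)| \leq \vphi(\lambda)$ for all $\lambda$. Comparing the terms indexed by $0$ and $\mu$ in \eqref{eq:hat}, we get the strict inequality $|\hat{A}(z)|^l < \varrho^l$. By compactness, $|\kappa| \leq e^{-c}$ on $Z$. Hence $Z$ contributes $\calO(\varrho^n e^{-cn} \vphi(\lambda))$ to \eqref{eq:inv}, which is negligible in all three claims.

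By \eqref{eq:bhat} with $s = 0$, $\kappa(i\theta)$ is the characteristic function of a $W$-invariant, hence centered, probability measure $b$. Lemma \ref{lem:lat} and \eqref{eq:c} give $|\kappa(i\theta)| \leq e^{-c|\theta|^2}$ and $|\bfc(i\theta)|^{-2} \lesssim |\theta|^{2|\Phi^{++}|}$ on $U$. Therefore
\[
	\varrho^n \int_U |\kappa(i\theta)|^n |\theta|^{2j} \frac{\dd\theta}{|\bfc(i\theta)|^2} \lesssim n^{-j}\gamma_n, \qquad j = 0, 1.
\]
The case $j = 0$ proves \eqref{eq:up}. The case $j = 1$, together with Lemma \ref{lem:sph}(i), proves \eqref{eq:diff}. Finally, take $\lambda = 0$ in \eqref{eq:inv} and replace $\theta$ by $\theta/\sqrt{n}$. By dominated convergence, $k_n(0)/\gamma_n$ tends to a positive multiple of
\[
	\int_\fa \exp\Big(-\frac12 \sum_{\mu \in P} b(\mu) \sprod{\theta}{\mu}^2\Big) \prod_{\alpha \in \Phi^{++}} \sprod{\theta}{\alpha^\vee}^2 \, \dd\theta \in (0,\infty). \qedhere
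\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $p \geq 2$]
If $p > 2$, then Proposition \ref{prop:local} and Lemma \ref{lem:sph}(ii) give, for large $n$,
\[
	\gamma_n \lesssim k_n(0) \leq \|k_n\|_{\ell^p} \lesssim \gamma_n \|\vphi\|_{\ell^p} \lesssim \gamma_n.
\]
For $p = 2$, note that $A_\lambda^* = A_{-w_0\lambda}$ by \eqref{eq:N}. Thus $A^*$ commutes with $A$, and $AA^*$ defines an isotropic finite range walk whose $n$-step kernel is
\begin{equation}
	\label{eq:tilde}
	\tilde{k}_n(y,y') = \sum_{x \in V_g} k_n(y,x) k_n(y',x).
\end{equation}
This walk is admissible, because $\tilde{k}_n(y,y') \geq k_n(y,y') k_n(0) > 0$ for large $n$. Since $\vphi$ is symmetric, the Gelfand transform of $AA^*$ at $0$ equals $\varrho^2$. Proposition \ref{prop:local} applied to $AA^*$ yields
\[
	\|k_n\|_{\ell^2}^2 = \tilde{k}_n(0) \approx n^{-\frac r2 - |\Phi^{++}|} \varrho^{2n}. \qedhere
\]
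\end{proof}

\section{Comparison of heat kernels}
\label{sec:3}

In this section we treat a point source. We first write both definitions of $m_p$ in a common form. For $x \in V_g$ and $\omega \in \Omega$, let
\[
	\psi_x(\omega) = \begin{cases}
		N_{\sigma(o,x)} \mathbf{1}_{\Omega(o,x)}(\omega) & \text{if } p \in [1,2), \\
		\vphi(o,x)^{-1} e^{\sprod{\eta}{h(o,x;\omega)}} & \text{if } p \in [2,\infty].
	\end{cases}
\]
In both cases $\psi_x$ is a probability density with respect to $\nu$, and
\begin{equation}
	\label{eq:m}
	m_p(y,x) = \int_\Omega e^{\sprod{\eta+s_p}{h(o,y;\omega)}} \psi_x(\omega) \, \nu(\dd\omega), \qquad \sum_{x \in V_\lambda(o)} \psi_x = N_\lambda.
\end{equation}
For $p < 2$ this holds because the shadows partition $\Omega$. For $p \geq 2$ it follows from Lemma \ref{lem:sph}(iii) and \eqref{eq:int}. As $h(o,y;\cdot)$ takes finitely many values, $m_p(y,\cdot)$ is bounded for each $y$. We set
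\[
	R_n(y,x) = k_n(y,x) - m_p(y,x) k_n(o,x).
\]

\begin{theorem}
\label{thm:point}
For each $y \in V_g$ there is $C_y > 0$ such that for all $n \geq 1$,
\[
	\frac{\|R_n(y,\cdot)\|_{\ell^p}}{\|k_n\|_{\ell^p}} \leq C_y
	\begin{cases} n^{-1/2} & \text{if } p \in [1,2], \\ n^{-1} & \text{if } p \in (2,\infty]. \end{cases}
\]
\end{theorem}

In the proofs of this theorem the implied constants may depend on $y$.

\subsection{The case $p \in [1,2)$}
We keep the notation of Section \ref{sec:2.1}. For $L \geq 0$, let
\[
	D_L = \big\{\lambda \in P : \sprod{\lambda}{\alpha_j} > L \text{ for } 1 \leq j \leq r\big\} \subset P^+.
\]

\begin{lemma}
\label{lem:duhamel}
For every $L \geq 0$ and $v \in P$,
\begin{align}
	\label{eq:wall}
	\sum_{\mu \in P \setminus D_L} b_n(\mu) &\leq C_L e^{-cn}, \\
	\label{eq:grad}
	\|\nabla_v G_n\|_p &\leq C_v (n+1)^{-\frac{r}{2p'} - \frac12}.
\end{align}
\end{lemma}

\begin{proof}
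Let $\alpha$ be a simple root and $t = \sprod{s}{\alpha}/|\alpha|^2 > 0$. By \eqref{eq:bhat},
\[
	\sum_{\mu \,:\, \sprod{\mu}{\alpha} \leq L} b_n(\mu) \leq e^{tL} \sum_{\mu \in P} b_n(\mu) e^{-t\sprod{\alpha}{\mu}} = e^{tL} \bigg(\frac{\hat{A}(s - t\alpha)}{\hat{A}(s)}\bigg)^n.
\]
The function $\hat{A}$ is strictly convex on $\fa$, because the support of $b$ spans $\fa$. It takes the same value at the distinct points $s$ and $r_\alpha s$, whose midpoint is $s - t\alpha$. Hence $\hat{A}(s - t\alpha) < \hat{A}(s)$, and \eqref{eq:wall} follows.

To prove \eqref{eq:grad}, put $E_0 = G_0$ and $E_n = G_n - b * G_{n-1}$ for $n \geq 1$. Choose $L$ so large that $D_L - \Pi_\mu \subset P^+$ whenever $k_1(\mu) > 0$. Let $\lambda \in D_L$, $x \in V_\lambda(o)$ and $\omega \in \Omega(o,x)$. By \eqref{eq:deep},
\[
	k_n(\lambda) = \sum_{y \in V_g} k_1(o,y) k_{n-1}(y,x) = \sum_{y \in V_g} k_1(o,y) k_{n-1}\big(\lambda - h(o,y;\omega)\big).
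\]
Multiplying by $\Lambda^{-n} e^{\sprod{\eta+s}{\lambda}}$ and using \eqref{eq:b}, we obtain $G_n(\lambda) = b * G_{n-1}(\lambda)$. Thus $E_n$ vanishes on $D_L$. Also $|E_n| \leq b_n$, since both $G_n$ and $b * G_{n-1}$ lie between $0$ and $b_n$. So $\|E_n\|_1 \lesssim e^{-cn}$ by \eqref{eq:wall}. Now Duhamel's formula
\[
	G_n = \sum_{j=0}^n b_{n-j} * E_j,
\]
Young's inequality and Lemma \ref{lem:lat} give
\[
	\|\nabla_v G_n\|_p \lesssim \sum_{j=0}^n (n-j+1)^{-\frac{r}{2p'} - \frac12} e^{-cj}.
\]
Since $n+1 \leq (n-j+1)(j+1)$, this implies \eqref{eq:grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point} for $p < 2$]
Let $\Pi = \Pi_{\sigma(o,y)}$, and choose $L$ with $D_L - \Pi \subset P^+$. Suppose first that $\lambda = \sigma(o,x)$ belongs to $D_L$. By \eqref{eq:deep}, the function $h(o,y;\cdot)$ has a constant value $v \in \Pi$ on $\Omega(o,x)$, and $\sigma(y,x) = \lambda - v$. Hence $m_p(y,x) = e^{\sprod{\eta+s}{v}}$, and
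\[
	R_n(y,x) = -\Lambda^n e^{-\sprod{\eta+s}{\lambda-v}} \, \nabla_v G_n(\lambda).
\]
By \eqref{eq:N} and \eqref{eq:grad},
\[
	\sum_{x \,:\, \sigma(o,x) \in D_L} |R_n(y,x)|^p \lesssim \Lambda^{np} \sum_{v \in \Pi} \|\nabla_v G_n\|_p^p \lesssim \Big(\Lambda^n n^{-\frac{r}{2p'} - \frac12}\Big)^p.
\]
For the remaining vertices, fix $l$ with $k_l(o,y) > 0$. Since $k_l(o,y) k_n(y,x) \leq k_{n+l}(o,x)$ and $m_p(y,\cdot)$ is bounded, we have $|R_n(y,x)| \lesssim k_{n+l}(o,x) + k_n(o,x)$. By \eqref{eq:G} and \eqref{eq:wall},
\[
	\sum_{x \,:\, \sigma(o,x) \notin D_L} |R_n(y,x)|^p \lesssim \Lambda^{np} \sum_{\lambda \notin D_L} \big(b_{n+l}(\lambda)^p + b_n(\lambda)^p\big) \lesssim \Lambda^{np} e^{-cn}.
\]
It remains to recall that $\|k_n\|_{\ell^p} \approx \Lambda^n n^{-r/(2p')}$.
\end{proof}

\subsection{The case $p \in [2,\infty]$}
Here $m_p(y,x) = \vphi(y,x)/\vphi(o,x)$.

\begin{proof}[Proof of Theorem \ref{thm:point} for $p = 2$]
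Expanding the square, we get
\[
	\sum_{x \in V_g} \frac{R_n(y,x)^2}{m_2(y,x)}
	= \sum_{x \in V_g} \frac{k_n(y,x)^2}{\vphi(y,x)} \vphi(o,x)
	+ \sum_{x \in V_g} \frac{k_n(o,x)^2}{\vphi(o,x)} \vphi(y,x)
	- 2\sum_{x \in V_g} k_n(y,x) k_n(o,x).
\]
By Lemma \ref{lem:sph}(iv) with $g = k_n^2/\vphi$, each of the first two sums on the right equals $\vphi(y,o)\|k_n\|_{\ell^2}^2$. In the notation of \eqref{eq:tilde}, this says that
\begin{equation}
	\label{eq:identity}
	\sum_{x \in V_g} \frac{R_n(y,x)^2}{m_2(y,x)} = 2\big(\tilde{k}_n(0)\vphi(y,o) - \tilde{k}_n(y,o)\big).
\end{equation}
By \eqref{eq:diff} for the walk $AA^*$ and Theorem \ref{thm:A}, the right-hand side is $\calO(n^{-1}\|k_n\|_{\ell^2}^2)$. Since $m_2(y,\cdot)$ is bounded, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point} for $p > 2$]
Let $d_n = k_n - k_n(0)\vphi$. By \eqref{eq:diff}, Lemma \ref{lem:sph}(ii) and Theorem \ref{thm:A}, we have $\|d_n\|_{\ell^p} \lesssim n^{-1}\gamma_n \approx n^{-1}\|k_n\|_{\ell^p}$. The claim follows, because $R_n(y,x) = d_n(y,x) - m_p(y,x) d_n(o,x)$ and $m_p(y,\cdot)$ is bounded.
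\end{proof}

\section{Large-time behavior of caloric functions}
\label{sec:4}

\subsection{Mass functions}
The supremum of $m_p(y,\cdot)$ grows with $y$, but its averages over spheres do not. This is why no weight is needed. Let $\bar{p} = \min\{p,2\}$.

\begin{lemma}
\label{lem:mass}
There is $C > 0$ such that for all $y \in V_g$, $\lambda \in P^+$ and $n \geq 1$,
\[
	\sum_{x \in V_\lambda(o)} m_p(y,x)^{\bar{p}} \leq N_\lambda, \qquad \|R_n(y,\cdot)\|_{\ell^p} \leq C\|k_n\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
We have $\bar{p}(\eta+s_p) = 2\eta$. Thus Jensen's inequality, \eqref{eq:m} and \eqref{eq:cocycle} give
\[
	\sum_{x \in V_\lambda(o)} m_p(y,x)^{\bar{p}} \leq \int_\Omega e^{2\sprod{\eta}{h(o,y;\omega)}} \sum_{x \in V_\lambda(o)} \psi_x(\omega) \, \nu(\dd\omega) = N_\lambda \nu_y(\Omega) = N_\lambda.
\]
For the second estimate it suffices to bound the norm of $m_p(y,\cdot) k_n(o,\cdot)$. If $p \leq 2$, we multiply the last inequality by $k_n(\lambda)^p$ and sum over $\lambda$, which gives the bound $\|k_n\|_{\ell^p}$. If $p > 2$, then $m_p(y,x) k_n(o,x) \lesssim \gamma_n \vphi(y,x)$ by \eqref{eq:up}, and $\gamma_n\|\vphi\|_{\ell^p} \approx \|k_n\|_{\ell^p}$.
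\end{proof}

\subsection{Summable initial data}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $f \in \ell^1(V_g)$. By Lemma \ref{lem:mass}, $m_p(y,x) \leq N_{\sigma(o,x)}^{1/\bar{p}}$ for all $y$, so the series $M_p(f)(x)$ converges absolutely. By Minkowski's inequality,
\[
	\frac{\|u(n,\cdot) - M_p(f)\, k_n(o,\cdot)\|_{\ell^p}}{\|k_n\|_{\ell^p}} \leq \sum_{y \in V_g} |f(y)| \frac{\|R_n(y,\cdot)\|_{\ell^p}}{\|k_n\|_{\ell^p}}.
\]
The quotients on the right are bounded uniformly in $y$ and $n$ by Lemma \ref{lem:mass}, and each of them tends to zero by Theorem \ref{thm:point}. Hence the sum tends to zero by dominated convergence. If $f$ has finite support, Theorem \ref{thm:point} also gives the stated rates. Lastly, \eqref{eq:m} and \eqref{eq:int} show that $\sum_{y \in V_\mu(o)} m_p(y,x) = N_\mu P_\mu(s_p)$ for all $x$ and $\mu$, which gives the value of $M_p(f)$ for radial $f$.
\end{proof}

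\appendix

\section{Random walks on the coweight lattice}
\label{sec:app}

We prove Lemma \ref{lem:lat}. The extraction of a Bernoulli component used below is a standard device from coupling theory, see \cite{Lin}.

\begin{proof}[Proof of Lemma \ref{lem:lat}]
Write $\hat{b}(\theta) = \sum_\mu b(\mu) e^{i\sprod{\theta}{\mu}}$. Choose $l$ such that $b_l$ is positive at $0, \lambda_1, \ldots, \lambda_r$. For $\theta \in U$,
\[
	1 - |\hat{b}(\theta)|^{2l} = \sum_{\mu,\mu' \in P} b_l(\mu) b_l(\mu') \big(1 - \cos\sprod{\theta}{\mu-\mu'}\big) \gtrsim \sum_{j=1}^r \big(1 - \cos\sprod{\theta}{\lambda_j}\big) \gtrsim |\theta|^2,
\]
which proves the first claim. Fourier inversion gives $\|b_n\|_\infty \lesssim \int_U |\hat{b}|^n \, \dd\theta \lesssim (n+1)^{-r/2}$. As $\|b_n\|_1 = 1$, the bound for $\|b_n\|_p$ follows.

Now let $v \neq 0$, and let $\beta$ be the uniform probability measure on $\{0,v\}$. There are $l \geq 1$, $\epsilon \in (0,1)$ and a probability measure $\beta'$ such that $b_l = \epsilon\beta + (1-\epsilon)\beta'$. The binomial distribution is unimodal, so $\|\nabla_v \beta^{*j}\|_1 = 2^{1-j}\binom{j}{\lfloor j/2 \rfloor} \lesssim (j+1)^{-1/2}$. Expanding $b_l^{*m}$ and using the Cauchy--Schwarz inequality, we get
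\[
	\|\nabla_v b_{lm}\|_1 \lesssim \sum_{j=0}^m \binom{m}{j} \frac{\epsilon^j (1-\epsilon)^{m-j}}{\sqrt{j+1}}
	\leq \bigg(\sum_{j=0}^m \binom{m}{j} \frac{\epsilon^j (1-\epsilon)^{m-j}}{j+1}\bigg)^{1/2} \leq \frac{1}{\sqrt{\epsilon(m+1)}}.
\]
To finish, take $m = \lfloor n/(2l) \rfloor$ and use $\|\nabla_v b_n\|_p \leq \|\nabla_v b_{lm}\|_1 \|b_{n-lm}\|_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} J.-Ph. Anker and L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. \textbf{9} (1999), 1035--1091.

\bibitem{APZ} J.-Ph. Anker, E. Papageorgiou and H.-W. Zhang, \emph{Asymptotic behavior of solutions to the heat equation on noncompact symmetric spaces}, J. Funct. Anal. \textbf{284} (2023), 109828.

\bibitem{CGM} J. A. Ca\~nizo, A. G\'arriz and D. A. Mar\'in, \emph{Sharp asymptotic behaviour of symmetric and non-symmetric solutions of the heat equation in the hyperbolic space}, arXiv:2604.13669.

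\bibitem{CMS} M. Cowling, S. Meda and A. G. Setti, \emph{Estimates for functions of the Laplace operator on homogeneous trees}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4271--4293.

\bibitem{Lin} T. Lindvall, \emph{Lectures on the coupling method}, Wiley, New York, 1992.

\bibitem{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publications of the Ramanujan Institute, No. 2, Madras, 1971.

\bibitem{NRS} M. Naik, S. K. Ray and J. Sarkar, \emph{$L^p$-asymptotic behaviour of solutions of the heat equation on Riemannian symmetric spaces of noncompact type}, arXiv:2404.09985.

\bibitem{P1} E. Papageorgiou, \emph{$L^p$ asymptotics for the heat equation on symmetric spaces for non-symmetric solutions}, arXiv:2411.02940.

\bibitem{P2} E. Papageorgiou, \emph{Long-time asymptotics for the heat kernel and for heat equation solutions on homogeneous trees}, arXiv:2603.11232.

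\bibitem{PT} E. Papageorgiou and B. Trojan, \emph{Mass functions and asymptotic behavior of caloric functions on affine buildings}, arXiv:2506.17042.

\bibitem{Park1} J. Parkinson, \emph{Buildings and Hecke algebras}, J. Algebra \textbf{297} (2006), 1--49.

\bibitem{Park2} J. Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. \textbf{253} (2006), 571--606.

\bibitem{Park3} J. Parkinson, \emph{Isotropic random walks on affine buildings}, Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), 379--419.

\bibitem{PW} J. Parkinson and W. Woess, \emph{Regular sequences and random walks in affine buildings}, arXiv:1308.5120.

\bibitem{Tr} B. Trojan, \emph{Asymptotic behavior of heat kernels and Green functions on affine buildings}, J. Eur. Math. Soc. \textbf{27} (2025), 4649--4703.

\bibitem{Vaz} J. L. V\'azquez, \emph{Asymptotic behaviour for the heat equation in hyperbolic space}, arXiv:1811.09034.

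\end{thebibliography}

\end{document}
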